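\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\trans}{^\top}
\newcommand{\tr}{\operatorname{trace}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prob}[theo]{Problem}
\newtheorem{defn}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the Spectra of Graphs without Short Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bipartite graph with $e$ edges has a symmetric spectrum, and so its first eigenvalue is at most $\sqrt e$. We show that the symmetry is lost completely if only the short odd cycles are forbidden. Every probability measure with mean $0$ and variance $1$ is the limiting distribution of the normalized eigenvalues of connected Cayley graphs whose odd girth tends to infinity. The convergence can include any finite absolute moment of order $p<3$, and the exponent $3$ is sharp. We also determine all limiting distributions of $r$-colorable graphs. Both results come from a theorem that converts any real symmetric matrix with zero diagonal into an unweighted graph.
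\end{abstract}

\section{Introduction}

Our subject is the set of eigenvalue distributions that can occur in graphs which are bipartite at every bounded scale, and in graphs of given chromatic number.

Graphs are finite and simple, and have at least one edge. Let $G$ have $n$ vertices, $e$ edges, average degree $d=2e/n$ and adjacency eigenvalues $\lambda_1\geq\cdots\geq\lambda_n$. Then
\begin{equation}\label{traces}
\sum_i\lambda_i=0,\qquad \sum_i\lambda_i^2=2e.
\end{equation}
Write $s^+$ and $s^-$ for the sums of the squares of the positive and of the negative eigenvalues. If $G$ is bipartite, the symmetry of its spectrum gives
\begin{equation}\label{basic}
\lambda_1^2\leq s^+=e.
\end{equation}
This is the starting point of Bhattacharya, Friedland and Peled \cite{BFP}, who refine it for noncomplete bipartite graphs. See also \cite{CLW}.

Much work asks how far (\ref{basic}) extends beyond bipartite graphs. Triangle-free graphs satisfy $\lambda_1^2\leq e$ \cite{Nos}, and even $\lambda_1^2+\lambda_2^2\leq e$ if $n\geq3$ \cite{LNW}. Both bounds have analogs for every clique number $\omega$. The first analog is in \cite{Nik}. The second was conjectured in \cite{BN} and recently proved by Coutinho, Liu, Spier, Tang and Zhang; see \cite{ZY}. For the whole positive spectrum one has $\sqrt{s^+}\leq(1-1/\omega)n$ \cite{LTZ}, and $s^\pm\leq(1-1/r)2e$ for $r$-colorable graphs \cite{AL}, with refinements in \cite{GS,CSZ}. The $7$-cycle has $s^+>e$ \cite{ELW}, but we know of no published result deciding whether $s^+/2e$ stays away from $1$ on triangle-free graphs.

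These questions on $s^\pm$ are instances of an inverse eigenvalue problem. Let $\mu_G$ be the uniform distribution on the $n$ numbers $\lambda_i/\sqrt d$. For $p\geq2$ let $\cP_p$ be the set of probability measures on $\R$ with mean $0$, variance $1$ and finite $p$-th absolute moment. By (\ref{traces}), $\mu_G\in\cP_p$. We call $\mu\in\cP_p$ the \emph{$p$-limit} of the graphs $G_k$ if $\int f\,d\mu_{G_k}\to\int f\,d\mu$ for every continuous $f$ with $f(x)=O(1+|x|^p)$. The \emph{odd girth} of a graph is the length of its shortest odd cycle, and is infinite for a bipartite graph.

\begin{prob}\label{prob}
Determine the $p$-limits of
\begin{enumerate}
\item[(a)] graphs whose odd girth tends to infinity;
\item[(b)] $r$-colorable graphs.
\end{enumerate}
\end{prob}

The earlier results known to us find the limits of particular families. Regular graphs of growing girth give the Kesten--McKay law, or the semicircle law if the degree also grows \cite{McK,Fre}. Distance-regular graphs give Gaussian, Poisson and some other laws \cite{HO}. In case (a) every odd moment of $\mu_{G_k}$ is eventually zero, so one might expect the limit to be symmetric. For regular graphs of bounded degree it is.

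Our main result, Theorem~\ref{main}, is that for $2\leq p<3$ \emph{every measure in $\cP_p$ is the $p$-limit of connected Cayley graphs whose odd girth tends to infinity}. Thus $s^+/2e$ can be arbitrarily close to $0$ or to $1$ in such graphs, and so can the proportion of positive eigenvalues. More generally, if $f$ is continuous and grows at most like $|x|^p$ with $p<3$, then an inequality $\sum_if(\lambda_i/\sqrt d)\geq0$ holds for these graphs only when it follows from (\ref{traces}). The theorem fails for $p=3$, even with no condition on the graphs.

Theorem~\ref{color} solves part (b) in the same range. The $p$-limits of $r$-colorable graphs are exactly the limits of the normalized spectra of Hermitian matrices having $r$ unitary conjugates with sum zero. Requiring large odd girth does not change the answer. We also find the best constant in the extension of (\ref{basic}) to the graphs homomorphic to any fixed graph. All of this follows from Theorem~\ref{transfer}, which replaces a real symmetric matrix with zero diagonal by an unweighted graph of large odd girth with almost the same normalized spectrum. For $p\geq3$ Problem~\ref{prob} remains open, apart from the case $r=2$, $p<4$.

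The construction is a matrix-valued form of the lifts used in \cite{BL}. The idea for removing odd cycles comes from the chained Bell inequalities \cite{BC} and the odd cycle game \cite{CHTW}: several small rotations flip fewer bits than their composition does. Signs are removed by means of a sign in a product of Gauss sums, familiar from \cite{Weil}. The closest result for weighted matrices that we know is that of Golovnev and Haviv \cite{GH}, who construct matrices of low rank with nonzero diagonal whose graphs have no short odd cycles.

The paper is arranged as follows. \S2 collects notation and standard facts. In \S3 we define lifts that nearly preserve the spectrum. \S4 solves an approximation problem for the Gaussian measure, which is used in \S5 to remove short odd cycles. \S6 removes the signs and the weights. In \S7 we prove the theorems described above.

\section{Preliminaries}

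For a Hermitian matrix $X$ let $\nu_X$ be the uniform distribution on its eigenvalues, counted with multiplicity. If $X\neq0$, let $\mu_X$ be $\nu_X$ rescaled to have second moment $1$. So $\mu_G=\mu_{A(G)}$, where $A(G)$ is the adjacency matrix.

The Wasserstein distance $\rho_p(\mu,\nu)$ is the infimum of $(\E|\xi-\eta|^p)^{1/p}$ over pairs of random variables with laws $\mu$ and $\nu$. It is nondecreasing in $p$. Convergence in $\rho_p$ is equivalent to convergence of the integrals of all continuous functions that are $O(1+|x|^p)$, and uniform distributions on finite lists are dense \cite[Chapter 6]{Vil}. For $p\geq2$, rescaling to second moment $1$ is $\rho_p$-continuous at every measure other than the point mass at $0$.

For a matrix $M$ of order $n$ with singular values $\sigma_i$ put
\[
\norm{M}_p=\Bigl(\frac1n\sum_i\sigma_i^p\Bigr)^{1/p}.
\]
This norm is invariant under transposition and under multiplication by orthogonal matrices. It equals $1$ on orthogonal matrices, and $\norm{M\otimes M'}_p=\norm{M}_p\norm{M'}_p$. Lidskii's theorem \cite[Chapter III]{Bha} gives, for Hermitian matrices of the same order,
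\begin{equation}\label{lidskii}
\rho_p(\nu_X,\nu_Y)\leq\norm{X-Y}_p.
\end{equation}

Let $Z$ be a finite abelian group. A \emph{circulant} over $Z$ is a real matrix $M$ indexed by $Z$ such that $M(z,z')$ depends only on $z'-z$. The characters of $Z$ form an orthogonal eigenbasis of every circulant. The eigenvalues can be prescribed freely, provided conjugate characters receive conjugate eigenvalues. A circulant is orthogonal if and only if all its eigenvalues have modulus $1$, and $\norm{M}_p^p$ is the average of the $p$-th powers of their moduli.

A \emph{weight matrix} is a real symmetric matrix $W$ with zero diagonal, indexed by a finite set $V$. Its graph $H(W)$ has the edges $uv$ with $W_{uv}\neq0$. We write $G\to H$ if there is a homomorphism from $G$ to $H$. In that case the odd girth of $G$ is at least that of $H$, since a closed walk of odd length contains an odd cycle.

We call $W$ \emph{homogeneous} if it is invariant under a group of odd order acting freely and transitively on $V$. If $A(G)$ is homogeneous, then $G$ is a Cayley graph. Its components are then isomorphic connected Cayley graphs, each with the distribution $\mu_G$. We say that $W'$ \emph{lies over} $W$ if $H(W')\to H(W)$, and $W'$ is homogeneous in case $W$ is. This relation is transitive.

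Until the end of \S6 an exponent $p>2$ is fixed.

\section{Lifts of a Weight Matrix}

\begin{defn}
An \emph{$\varepsilon$-connection} on a graph $H$ consists of an abelian group $Z$ of odd order and circulants $M_{uv}=M_{vu}\trans$ over $Z$, one for each ordered pair of adjacent vertices, such that for some orthogonal circulants $U_v$
\[
\norm{M_{uv}-U_uU_v\trans}_p\leq\varepsilon\qquad\text{for every edge }uv.
\]
\end{defn}

The \emph{product} of $t$ connections on $H$ is formed by taking the direct product of the groups and, on each edge, the Kronecker product of the matrices. Write each factor as an orthogonal matrix plus an error and expand. This shows that a product of $t$ $\varepsilon$-connections is a $((1+\varepsilon)^t-1)$-connection.

Let $W$ be a weight matrix, and let $\Gamma$ be a group of odd order that acts freely on $V$ and preserves $W$. In the applications we take $\Gamma$ transitive if $W$ is homogeneous, and trivial otherwise. Given a connection $M$ on $H(W)$, define the \emph{lift} $W^M$, indexed by $V\times Z^\Gamma$, by
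\begin{equation}\label{lift}
W^M\bigl((u,z),(v,z')\bigr)=W_{uv}\prod_{\gamma\in\Gamma}M_{\gamma^{-1}u,\,\gamma^{-1}v}(z_\gamma,z'_\gamma)
\end{equation}
if $uv$ is an edge. All other entries are zero.

\begin{lem}\label{liftlem}
Let $M$ be an $\varepsilon$-connection. Then $W^M$ is a weight matrix, the map $(u,z)\mapsto u$ is a homomorphism $H(W^M)\to H(W)$, and $W^M$ is homogeneous if $\Gamma$ is transitive. Moreover
\[
\rho_p(\nu_{W^M},\nu_W)\leq\bigl((1+\varepsilon)^{|\Gamma|}-1\bigr)\sum_{u,v}|W_{uv}|.
\]
\end{lem}

\begin{proof}
The first two claims are immediate from (\ref{lift}). The matrix $W^M$ is invariant under the translations of $Z^\Gamma$. For $\delta\in\Gamma$ it is also invariant under $(u,z)\mapsto(\delta u,\delta z)$, where $(\delta z)_\gamma=z_{\delta^{-1}\gamma}$, since this map only permutes the factors in (\ref{lift}). These maps generate the group $Z^\Gamma\rtimes\Gamma$ of odd order. It acts freely, and it is transitive if $\Gamma$ is.

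Put $\widetilde U_v=\bigotimes_\gamma U_{\gamma^{-1}v}$. The block matrix $Y=(W_{uv}\widetilde U_u\widetilde U_v\trans)$ is orthogonally similar to $W\otimes I$, so $\nu_Y=\nu_W$. The $(u,v)$ block of $W^M-Y$ has norm at most $((1+\varepsilon)^{|\Gamma|}-1)|W_{uv}|$. Padding a block with zeros does not increase $\norm{\cdot}_p$. The triangle inequality and (\ref{lidskii}) finish the proof.
\end{proof}

Our connections will be built from the following objects.

\begin{defn}
An \emph{$\varepsilon$-loop of length $\ell$} is a sequence of circulants $M_1,\ldots,M_\ell$ over an abelian group of odd order, for which there are orthogonal circulants $O_j$ with
\[
O_1O_2\cdots O_\ell=I,\qquad \norm{M_j-O_j}_p\leq\varepsilon\quad(1\leq j\leq\ell).
\]
\end{defn}

Given a loop, put $R_1=I$ and $R_{j+1}=O_j\trans R_j$. Then $R_{\ell+1}=R_1$, so with indices modulo $\ell$
\begin{equation}\label{gauge}
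O_j=R_jR_{j+1}\trans.
\end{equation}

\section{An Approximation Problem}

Let $\xi$ be a standard Gaussian variable. We wish to approximate $\exp(ia\xi)$ by a polynomial of degree $D$, and its $(\ell-1)$-th power by a function orthogonal to all polynomials of degree at most $(\ell-1)D$. For $p\geq\ell$, H\"older's inequality shows that this cannot be done in $L^p$. We show that it can be done for every $p<\ell$.

Let $h_0,h_1,\ldots$ be the Hermite functions. They form an orthonormal basis of $L^2(\R)$, and $h_j(y)$ is $\exp(-y^2/2)$ times a real polynomial of degree $j$ and parity $(-1)^j$. They satisfy $\cN h_j=jh_j$, where $\cN=\frac12(-\frac{d^2}{dy^2}+y^2-1)$.

\begin{lem}\label{hermite}
Let $\varphi$ be a Schwartz function, let $\theta>0$, and put $c_j=\int\exp(i\beta y)\varphi(y)h_j(y)\,dy$. Then
\[
\sum_{j:\ |j-\beta^2/2|\geq\theta\beta^2}|c_j|\,\norm{h_j}_{L^p(\R)}\longrightarrow0\qquad\text{as }\beta\to\infty.
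\]
\end{lem}

\begin{proof}
We have $\norm{h_j'}_{L^2}^2\leq\langle(2\cN+1)h_j,h_j\rangle=2j+1$. Hence $\sup h_j^2\leq2\norm{h_j}_{L^2}\norm{h_j'}_{L^2}\leq2\sqrt{2j+1}$. Since $p>2$, it follows that $\norm{h_j}_{L^p}\leq2(j+1)$.

Let $\beta\geq1$. Differentiation gives
\[
(\cN-\beta^2/2)\bigl(\exp(i\beta y)\varphi\bigr)=\exp(i\beta y)\,(\cN\varphi-i\beta\varphi').
\]
Applying this five times produces a function of $L^2$ norm $O(\beta^5)$. Its inner product with $h_j$ is $(j-\beta^2/2)^5c_j$. In the range of summation $j+\beta^2\leq(1+\frac3{2\theta})|j-\beta^2/2|$. So the sum is
\[
O\Bigl(\beta^5\sum_{j\geq0}(j+\beta^2)^{-4}\Bigr)=O(\beta^{-1}).\qedhere
\]
\end{proof}

\begin{theo}\label{approx}
Let $\ell>p$ be an integer and let $\varepsilon>0$. There are $a>0$, an integer $D$, a complex polynomial $f$ of degree at most $D$ and a bounded continuous function $F$ such that
\begin{gather}
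\E|f(\xi)-\exp(ia\xi)|^p<\varepsilon^p,\qquad
\E|F(\xi)-\exp(i(\ell-1)a\xi)|^p<\varepsilon^p,\label{close}\\
\E\,\xi^jF(\xi)=0\qquad(0\leq j\leq(\ell-1)D),\label{orth}\\
f(-x)=\overline{f(x)},\qquad F(-x)=\overline{F(x)}\qquad(x\in\R).\label{sym}
\end{gather}
\end{theo}

\begin{proof}
Let $p'=p/(p-1)$. The condition $p<\ell$ is equivalent to $p<(\ell-1)p'$. Fix $\kappa$ with
\[
p<\kappa<(\ell-1)p',
\]
let $a$ be large, and put $D=\lfloor\kappa a^2/2\rfloor$. Write $w(x)=\exp(-x^2/(2p))$. Then $\E|\phi(\xi)|^p=(2\pi)^{-1/2}\int|\phi w|^p\,dx$ for every function $\phi$.

First substitute $x=\sqrt p\,y$ and $\beta=a\sqrt p$, and expand
\[
\exp(iax)w(x)=\exp(i\beta y)\exp(-y^2/2)=\sum_jc_jh_j(y).
\]
Define $f$ by $f(x)w(x)=\sum_{j\leq D}c_jh_j(y)$. It is a polynomial of degree at most $D$. The omitted indices satisfy $j>(\kappa/p)\beta^2/2$, and $\kappa/p>1$. Lemma~\ref{hermite} gives the first inequality in (\ref{close}) for large $a$.

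Next put $b=(\ell-1)a$, substitute $x=\sqrt{p'}\,y$ and $\beta=b\sqrt{p'}$, and expand
\[
\exp(ibx)w(x)=\exp(i\beta y)\exp\bigl(-p'y^2/(2p)\bigr)=\sum_jc'_jh_j(y).
\]
Define $F$ by
\[
F(x)w(x)=\exp(ibx)w(x)-\sum_{j\leq(\ell-1)D}c'_jh_j(y).
\]
The subtracted indices satisfy $j\leq\frac{\kappa}{(\ell-1)p'}\cdot\frac{\beta^2}2$, and the first factor is less than $1$. Lemma~\ref{hermite} gives the second inequality in (\ref{close}) for large $a$.

The function $Fw$ is orthogonal in $L^2(\R)$ to $x^j\exp(-x^2/(2p'))$ for $j\leq(\ell-1)D$. Since $1/p+1/p'=1$, this is (\ref{orth}). The difference $F(x)-\exp(ibx)$ is a polynomial times $\exp(-\frac{x^2}2(\frac1{p'}-\frac1p))$, which is bounded because $p'<p$. Finally $\overline{c_j}=(-1)^jc_j$ and $\overline{c'_j}=(-1)^jc'_j$, which gives (\ref{sym}).
\end{proof}

\section{Removing the Short Odd Cycles}

In this section we prove the following.

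\begin{theo}\label{oddthm}
Let $W\neq0$ be a weight matrix such that the odd girth of $H(W)$ exceeds $p$. For every $g$ and every $\varepsilon>0$ there is a weight matrix $W'$ lying over $W$ such that $H(W')$ has odd girth greater than $g$ and $\rho_p(\nu_{W'},\nu_W)<\varepsilon$.
\end{theo}

The main step is to construct a loop whose nonzero entries never close up.

\begin{lem}\label{openloop}
For every integer $\ell>p$ and every $\varepsilon>0$ there is an $\varepsilon$-loop of length $\ell$ such that
\begin{equation}\label{open}
M_1(z_1,z_2)M_2(z_2,z_3)\cdots M_\ell(z_\ell,z_1)=0\qquad\text{for all }z_1,\ldots,z_\ell.
\end{equation}
\end{lem}

\begin{proof}
Take $a,D,f,F$ from Theorem~\ref{approx}, and put $L=(\ell-1)D$.

We first replace the Gaussian variable by a sum of signs. Let $s$ be uniform on $\{\pm1\}^m$, where $m>L$, and let $\xi_m=(s_1+\cdots+s_m)/\sqrt m$. Each moment of $\xi_m$ is bounded in $m$. So the central limit theorem gives $\E\phi(\xi_m)\to\E\phi(\xi)$ for every continuous $\phi$ of polynomial growth.

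Let $\pi_m$ be the polynomial of degree at most $L$ for which $F_m=F-\pi_m$ satisfies $\E\,\xi_m^jF_m(\xi_m)=0$ for $0\leq j\leq L$. The coefficients of $\pi_m$ solve a linear system. Its matrix tends to the nonsingular matrix $(\E\xi^{j+k})_{j,k=0}^L$, and its right-hand side tends to zero by (\ref{orth}). Hence the coefficients tend to zero. Fix $m$ so large that (\ref{close}) holds with $\xi_m,F_m$ in place of $\xi,F$. By the uniqueness of $\pi_m$ and the symmetry of $\xi_m$, the function $F_m$ also satisfies (\ref{sym}).

There are unique multilinear polynomials $P,Q$ in $m$ variables with
\[
f(\xi_m)=P(is_1,\ldots,is_m),\qquad F_m(\xi_m)=Q(is_1,\ldots,is_m).
\]
Their coefficients are real by (\ref{sym}). Every monomial of $P$ has degree at most $D$. Every monomial of $Q$ has degree greater than $L$. To see this, note that $\E\,F_m(\xi_m)\prod_{j\in T}s_j$ depends only on $t=|T|$. The sum of these expectations over all $T$ of size $t\leq L$ vanishes, because $\sum_{|T|=t}\prod_{j\in T}s_j$ is a polynomial of degree $t$ in $\xi_m$.

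Let $N$ be a large odd integer. Let $K$ be a circulant over $\Z_N$ with eigenvalue $0$ on the trivial character and eigenvalues $i,-i$ on each pair of conjugate nontrivial characters. It is skew-symmetric, so its diagonal is zero. Let $K_j$ be the circulant over $Z=\Z_N^m$ that acts as $K$ in coordinate $j$ and as the identity in the others. Put
\[
M=P(K_1,\ldots,K_m),\quad M'=Q(K_1,\ldots,K_m),\quad
O=\exp\Bigl(\frac a{\sqrt m}\sum_jK_j\Bigr).
\]
These are circulants, and $O$ is orthogonal.

On the characters that are nontrivial in every coordinate, $K_j$ has eigenvalue $is_j$, and all sign vectors $s$ occur equally often. There $M,M',O$ have eigenvalues $f(\xi_m)$, $F_m(\xi_m)$, $\exp(ia\xi_m)$. The remaining characters form a fraction at most $m/N$, and on them the eigenvalues are bounded independently of $N$. Hence for large $N$
\[
\norm{M-O}_p\leq\varepsilon,\qquad\norm{M'-O^{\ell-1}}_p\leq\varepsilon.
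\]
Thus $M_1=\cdots=M_{\ell-1}=M$ and $M_\ell=(M')\trans$ form an $\varepsilon$-loop.

The $(z,z')$ entry of $\prod_{j\in T}K_j$ vanishes unless $z$ and $z'$ differ exactly in the coordinates in $T$. So if the first $\ell-1$ factors of (\ref{open}) are nonzero, then $z_1$ and $z_\ell$ differ in at most $(\ell-1)D=L$ coordinates. The last factor is then zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oddthm}]
If $H=H(W)$ is bipartite, take $W'=W$. Otherwise let $\ell$ be its odd girth. It suffices to raise the odd girth above $\ell$ with an arbitrarily small change of $\nu_W$, since this step can be repeated.

For each cycle $C=v_1v_2\cdots v_\ell$ of $H$ we define a connection from the loop of Lemma~\ref{openloop}. Put $U_{v_j}=R_j$, as in (\ref{gauge}), and $U_v=I$ for $v$ outside $C$. Put $M_{v_jv_{j+1}}=M_j$ on the edges of $C$, and $M_{uv}=U_uU_v\trans$ on all other edges. Let $W'$ be the lift of $W$ by the product of these connections. The number of factors depends only on $H$. So by Lemma~\ref{liftlem}, $W'$ lies over $W$ and $\rho_p(\nu_{W'},\nu_W)$ can be made arbitrarily small.

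An odd cycle of $H(W')$ of length at most $\ell$ projects to a closed odd walk in $H$. By the choice of $\ell$, this walk traverses some $\ell$-cycle $C$ exactly once. In (\ref{lift}), consider the factor that belongs to $C$ and to $\gamma=1$. It is nonzero on all $\ell$ edges of the lifted cycle, which contradicts (\ref{open}).
\end{proof}

\section{Removing the Signs and the Weights}

In this section $p<4$. Let $q\equiv5\pmod{12}$ be a prime. For $c\in\F_q\setminus\{0\}$ let $B_c$ be the $0$--$1$ circulant over $\F_q^2$ with $B_c(z,z')=1$ if and only if $z'-z$ lies on the parabola $\{(x,x^2/c):x\in\F_q\}$.

\begin{lem}\label{parabola}
The matrices
\[
M_1=M_2=M_3=q^{-1/2}B_1,\qquad M_4=-q^{-1/2}B_{-3}
\]
form an $\varepsilon_q$-loop, where $\varepsilon_q\to0$ as $q\to\infty$.
\end{lem}

\begin{proof}
Let $\psi(x)=\exp(2\pi ix/q)$, and consider the character $(x,y)\mapsto\psi(2sx+ty)$. If $t\neq0$, we complete the square and use the value of the Gauss sum for $q\equiv1\pmod4$. The eigenvalue of $B_c$ is
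\[
\sum_x\psi(tx^2/c+2sx)=\Bigl(\frac{tc}q\Bigr)\sqrt q\;\psi(-cs^2/t).
\]
So the eigenvalues of the four matrices $M_j$ have modulus $1$. As $1+1+1-3=0$, their product is $-\bigl(\frac{-3}q\bigr)$. This equals $1$, because $q\equiv2\pmod3$.

Let $O_j$ have the same eigenvalues as $M_j$ for $t\neq0$, and eigenvalue $1$ for $t=0$. These are orthogonal circulants with product $I$. For $t=0$ the eigenvalue of $B_c$ is $q$ if $s=0$, and $0$ otherwise. Hence
\[
\norm{M_j-O_j}_p^p\leq\frac{(\sqrt q+1)^p+q-1}{q^2},
\]
which tends to zero since $p<4$.
\end{proof}

To treat homogeneous matrices we note that the group $\Gamma$ of \S3 acts freely on the edges of $H(W)$. Indeed, if $\gamma$ preserves an edge, then $\gamma^2$ fixes a vertex. So $\gamma^2=1$, and $\gamma=1$ because $|\Gamma|$ is odd. Let $E_0$ contain one edge from each orbit. Then for every edge $uv$, exactly one of the edges $\{\gamma^{-1}u,\gamma^{-1}v\}$ occurring in (\ref{lift}) belongs to $E_0$.

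\begin{prop}\label{signs}
Let $W\neq0$ be a weight matrix such that $H(W)$ is triangle-free, and let $\varepsilon>0$. There is a nonnegative weight matrix $W'$ lying over $W$ with $\rho_p(\nu_{W'},\nu_W)<\varepsilon$.
\end{prop}

\begin{proof}
For each edge $uv\in E_0$ with $W_{uv}<0$, divide the vertices into four classes. Let $V_1=\{u\}$ and $V_4=\{v\}$, let $V_2$ consist of the neighbors of $u$ other than $v$, and let $V_3$ contain the rest. No edge joins $V_1$ to $V_3$. Since there are no triangles, no edge joins $V_2$ to $V_4$.

Take the loop of Lemma~\ref{parabola}. Assign $I$ to the edges inside a class, and $M_j$ to the edges directed from $V_j$ to $V_{j+1}$, with indices modulo $4$. Taking $U_x=R_j$ for $x\in V_j$ shows that this is an $\varepsilon_q$-connection. Its matrix is entrywise nonpositive on $uv$ and nonnegative on every other edge.

Lift $W$ by the product of these connections. An entry of the lift over a negative edge contains exactly one factor from $M_4$ or $M_4\trans$. An entry over a positive edge contains none. So the lift is nonnegative, and Lemma~\ref{liftlem} completes the proof for large $q$.
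\end{proof}

\begin{prop}\label{weights}
Let $W\neq0$ be a nonnegative weight matrix, and let $\varepsilon>0$. There are a graph $G$ and a number $c>0$ such that $A(G)$ lies over $W$ and $\rho_p(\nu_{cA(G)},\nu_W)<\varepsilon$.
\end{prop}

\begin{proof}
For $S\subseteq V$ and distinct vertices $u,v$, let $\delta_S(u,v)$ be $1$ if $S$ contains exactly one of $u,v$, and $0$ otherwise. The indicator function of the pair $\{u,v\}$ is $\frac12(\delta_{\{u\}}+\delta_{\{v\}}-\delta_{\{u,v\}})$. Hence there are real numbers $a_S$ such that for every edge $uv$
\[
\sum_{S\subseteq V}a_S\delta_S(u,v)=
\begin{cases}2\log W_{uv}&\text{if }uv\in E_0,\\0&\text{otherwise.}\end{cases}
\]
Let $T\to\infty$. By the prime number theorem for arithmetic progressions, we can choose primes $q_S\equiv5\pmod{12}$ with $q_S=(1+o(1))\,T\exp(a_S)$.

For each $S$ define a connection over $\F_{q_S}^2$. Assign $q_S^{-1/2}B_1$ to the edges directed from $S$ to its complement, and $I$ to the edges with $\delta_S=0$. Take $U_v$ to be the matrix $O_1$ of Lemma~\ref{parabola} for $v\in S$, and $I$ otherwise. This shows that we have an $o(1)$-connection. The product $M$ of these $2^{|V|}$ connections is again an $o(1)$-connection.

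Put $c=T^{-|\Gamma|2^{|V|-2}}$. Let $\widehat W$ be the weight matrix with the same graph as $W$ and with entries
\[
\widehat W_{uv}=c\prod_{\gamma\in\Gamma}\prod_{S\subseteq V}q_S^{\delta_S(\gamma^{-1}u,\gamma^{-1}v)/2}
\]
on the edges. It is $\Gamma$-invariant. Each pair is separated by $2^{|V|-1}$ sets $S$, so the powers of $T$ cancel, and the choice of the $a_S$ gives $\widehat W\to W$. By (\ref{lift}), every nonzero entry of $\widehat W^M$ equals $c$. Thus $\widehat W^M=cA(G)$ for a graph $G$. Now apply Lemma~\ref{liftlem} to $\widehat W$, with the same group $\Gamma$, and apply (\ref{lidskii}) to $\widehat W$ and $W$.
\end{proof}

\section{A solution of Problem~\ref{prob} for $p<3$}

\begin{theo}\label{transfer}
Let $W\neq0$ be a real symmetric matrix with zero diagonal. Assume that
\begin{enumerate}
\item $2\leq p<3$; or
\item $2\leq p<4$ and $H(W)$ is triangle-free.
\end{enumerate}
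Then $\mu_W$ is the $p$-limit of graphs $G_k\to H(W)$ whose odd girth tends to infinity. If $W$ is homogeneous, the $G_k$ can be taken to be connected Cayley graphs.
\end{theo}

\begin{proof}
Increasing $p$ slightly, we may assume that $p>2$. In both cases $p<4$ and the odd girth of $H(W)$ exceeds $p$. For $k\geq3$ apply in turn Theorem~\ref{oddthm} with $g=k$, Proposition~\ref{signs} and Proposition~\ref{weights}. Take each error to be less than $1/k$, and small enough to keep the matrices nonzero. We obtain a graph $G_k$ of odd girth greater than $k$ and a number $c_k>0$ such that $A(G_k)$ lies over $W$ and
\[
\rho_p(\nu_{c_kA(G_k)},\nu_W)<3/k.
\]
Rescaling to second moment $1$ gives $\rho_p(\mu_{G_k},\mu_W)\to0$. In the homogeneous case replace $G_k$ by one of its components.
\end{proof}

\begin{theo}\label{main}
Let $2\leq p<3$. Every $\mu\in\cP_p$ is the $p$-limit of connected Cayley graphs whose odd girth tends to infinity.
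\end{theo}

\begin{proof}
Approximate $\mu$ in $\rho_p$ by the uniform distribution on a list $t_1,\ldots,t_m$. After a small shift we have $\sum t_j=0$, and by repeating the list we can make $m$ as large as we wish. Let $W$ be the circulant over $\Z_{2m+1}$ with eigenvalue $0$ on the trivial character and eigenvalue $t_j$ on the $j$-th pair of conjugate characters. It is symmetric. Its diagonal is constant and its trace is zero. So $W$ is a homogeneous weight matrix, and $\mu_W$ is arbitrarily close to $\mu$. Apply Theorem~\ref{transfer} and pass to a diagonal sequence.
\end{proof}

For example, given $\tau>0$, let $\mu$ have mass $1/(1+\tau)$ at $\sqrt\tau$ and mass $\tau/(1+\tau)$ at $-1/\sqrt\tau$. The resulting graphs satisfy
\[
\frac{\sum_{\lambda_i>0}\lambda_i^t}{\sum_{\lambda_i<0}|\lambda_i|^t}\longrightarrow\tau^{t-1}\qquad(0\leq t\leq p).
\]
The cases $t=2$ and $t=0$ give the statements on $s^+$ and on the number of positive eigenvalues made in \S1. For $t=3$ the ratio equals $1$ in every triangle-free graph. One cannot also forbid the short even cycles, since a regular graph without $4$-cycles has $\int x^4\,d\mu_G<2$.

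\begin{corol}
Let $f$ be continuous, with $f(x)=O(1+|x|^p)$ for some $p<3$. Suppose that for some $g$ the inequality $\sum_if(\lambda_i/\sqrt d)\geq0$ holds for all connected Cayley graphs of odd girth greater than $g$. Then there are $a,b\in\R$ such that $f(x)\geq ax+b(x^2-1)$ for all $x$.
\end{corol}

\begin{proof}
For $t\geq s^2$ let $\Phi(s,t)$ be the infimum of $\int f\,d\mu$ over the finitely supported probability measures with first two moments $s,t$. This function is convex and never $+\infty$, and $\Phi(0,1)\geq0$ by Theorem~\ref{main}. Being finite at the interior point $(0,1)$, it has a supporting affine function there. So $\Phi(s,t)\geq as+b(t-1)$ for some $a,b$. Now use $f(x)=\Phi(x,x^2)$.
\end{proof}

We turn to part (b) of Problem~\ref{prob}. Let $\cH_r$ be the set of measures $\mu_X$, where $X\neq0$ is a Hermitian matrix of any order such that
\[
X_1+\cdots+X_r=0
\]
for some matrices $X_j$ unitarily similar to $X$. By the theorems of Klyachko and of Knutson and Tao, this condition is equivalent to Horn's linear inequalities on the eigenvalues of $X$; see \cite{Ful}. We do not need their explicit form. For $r=2$ the condition says that the spectrum is symmetric.

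\begin{theo}\label{color}
Let $r\geq2$ and $2\leq p<3$, or let $r=2$ and $2\leq p<4$. For $\mu\in\cP_p$ the following are equivalent.
\begin{enumerate}
\item $\mu$ is a $p$-limit of $r$-colorable graphs.
\item $\mu$ lies in the $\rho_p$-closure of $\cH_r$.
\item $\mu$ is a $p$-limit of $r$-colorable graphs whose odd girth tends to infinity.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\zeta=\exp(2\pi i/r)$. That 1 implies 2 is an observation of Wocjan and Elphick \cite{WE}. If $c$ is a proper coloring with values in $\Z_r$ and $U=\operatorname{diag}(\zeta^{c(v)})$, then $\sum_{j=1}^rU^jA(G)U^{-j}=0$. So $\mu_G\in\cH_r$.

To show that 2 implies 3, it suffices to consider $\mu=\mu_X\in\cH_r$. Let $Y$ be the $r\times r$ block matrix with blocks
\[
Y_{st}=\frac1r\sum_{j=1}^r\zeta^{j(s-t)}X_j.
\]
It is unitarily similar to $X_1\oplus\cdots\oplus X_r$, and its diagonal blocks vanish. The real symmetric matrix
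\[
W=\begin{pmatrix}\operatorname{Re}Y&-\operatorname{Im}Y\\ \operatorname{Im}Y&\operatorname{Re}Y\end{pmatrix}
\]
has the eigenvalues of $Y$ with doubled multiplicities, so $\mu_W=\mu_X$. Giving color $s$ to both copies of the indices of block $s$ is a proper coloring of $H(W)$. Theorem~\ref{transfer} now gives 3. Clearly 3 implies 1.
\end{proof}

The next result extends (\ref{basic}) from $K_2$ to an arbitrary graph $H$. Put
\[
\kappa(H)=\sup\frac{2\sum_{uv\in E(H)}\tr P_uP_v}{\tr\bigl((\sum_vP_v)^2\bigr)},
\]
where $(P_v)_{v\in V(H)}$ ranges over the nonzero families of real positive semidefinite matrices of any common order. The Cauchy--Schwarz inequality gives $\kappa(K_r)=1-1/r$. The upper bound below is the argument of \cite{AL,GS,CSZ}. The new point is that unweighted graphs approach it, even graphs of large odd girth.

\begin{corol}
For every $H$ and $g$, the suprema of $s^+/2e$ and of $s^-/2e$ over the graphs $G\to H$ of odd girth greater than $g$ both equal $\kappa(H)$.
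\end{corol}

\begin{proof}
Write $\norm{\cdot}_F$ for the Frobenius norm. Let $G\to H$, and let $X=RR\trans$ be the positive part of $\pm A(G)$, so that $\norm{X}_F^2=s^\pm$. Let $R_v$ consist of the rows of $R$ whose vertices map to $v$, and put $P_v=R_v\trans R_v$. The $(u,v)$ block of $X$ has squared norm $\tr P_uP_v$. Since $A(G)$ vanishes outside the blocks that belong to edges of $H$,
\[
s^\pm=|\tr A(G)X|\leq\sqrt{2e}\,\sqrt{\kappa(H)\,s^\pm}.
\]
Thus $s^\pm\leq2e\,\kappa(H)$.

Conversely, take a family $(P_v)$ for which the quotient defining $\kappa(H)$ is positive. The block matrix $X=(P_u^{1/2}P_v^{1/2})$ is positive semidefinite. Obtain $W$ from $X$ by replacing the blocks with $uv\notin E(H)$ by zero. Then $H(W)\to H$, and the quotient equals $\norm{W}_F^2/\norm{X}_F^2$. If $W_+$ is the positive part of $W$, then
\[
\norm{W}_F^2=\tr WX\leq\tr W_+X\leq\norm{W_+}_F\norm{X}_F.
\]
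Hence $\int_{x>0}x^2\,d\mu_W=\norm{W_+}_F^2/\norm{W}_F^2$ is at least the quotient. Apply Theorem~\ref{transfer} with $p=2$ to $W$ and to $-W$.
\end{proof}

Finally we show that the ranges of $p$ cannot be enlarged.

\begin{prop}
Theorem~\ref{main}, case 1 of Theorem~\ref{transfer}, and Theorem~\ref{color} with $r\geq3$ fail for $p=3$. Case 2 of Theorem~\ref{transfer} and Theorem~\ref{color} with $r=2$ fail for $p=4$.
\end{prop}

\begin{proof}
Every graph has $\sum\lambda_i^3\geq0$. For $W=-A(K_3)$ the measure $\mu_W$ has a negative third moment, so it is not a $3$-limit of graphs. It lies in $\cH_r$ for every $r\geq3$, by the first paragraph of the proof of Theorem~\ref{color}.

Now let $W$ consist of two disjoint edges of weights $\sqrt{0.9}$ and $\sqrt{1.1}$. Then $\mu_W\in\cH_2$ has four atoms of mass $1/4$, none at $0$, and its fourth moment is $1.01$. Suppose that it is the $4$-limit of graphs $G_k$. Counting closed walks of length $4$ gives
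\[
\sum_i\lambda_i^4\geq2\sum_v(\deg v)^2-2e\geq n(2d^2-d).
\]
So $2-1/d\leq1.01+o(1)$, and $d\leq1.02$ for large $k$. Only $o(n)$ vertices are isolated, since $\mu_W$ has no atom at $0$. A component with at least three vertices has average degree at least $4/3$, so such components contain at most $(0.06+o(1))n$ vertices. Hence for large $k$ more than $0.9n$ vertices lie in components that are single edges. Then $\mu_{G_k}$ has an atom of mass greater than $0.45$, which contradicts its convergence to $\mu_W$.
\end{proof}

\end{document}
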